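\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{oss}[teo]{Remark}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\begin{center}
{\large\textbf{TWO SMALL HYPERBOLIC 4-MANIFOLDS\\ FROM SIGNED PERMUTATIONS}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.2in}

\noindent ABSTRACT: We give a short proof of two theorems of Slavich. There is a non-orientable hyperbolic $4$-manifold with two cusps and minimal volume $v_m=4\pi^2/3$, and there is one with a single cusp and volume $2v_m$. Both are obtained from one rule for pairing the facets of ideal $24$-cells by signed permutations of the coordinates.

\section{Introduction}

Ratcliffe and Tschantz \cite{RT1} showed that the volumes of complete finite-volume hyperbolic $4$-manifolds are exactly the positive integer multiples of $v_m=4\pi^2/3$, and that $v_m$ is the volume of the regular ideal $24$-cell. The $1171$ manifolds that they glued from this polytope have at least five cusps each. Slavich \cite{S} brought this number down to two. Section \ref{two} contains a new proof of his result:

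\begin{teo}\label{thm1}
There is a complete non-orientable hyperbolic $4$-manifold of minimal volume $v_m$ with exactly two cusps.
\end{teo}

The first one-cusped hyperbolic $4$-manifolds are due to Kolpakov and Martelli \cite{KM}, and the smallest of them have volume $4v_m$. Slavich \cite{S} halved this volume. Section \ref{one} contains a new proof of this result too:

\begin{teo}\label{thm2}
There is a complete non-orientable hyperbolic $4$-manifold of volume $2v_m$ with exactly one cusp.
\end{teo}

Kolpakov and Slavich \cite{KS} later built orientable one-cusped manifolds of volume $2v_m$. Ratcliffe and Tschantz \cite{RT2} then enumerated by computer all manifolds glued from one $24$-cell, and found four with a single cusp. We do not claim that our manifolds are new up to isometry.

We keep the plan of \cite{KM} and \cite{S}: colour the facets in three colours, glue two of the colours, and close up the remaining geodesic boundary. Pairings by sign changes already occur in \cite{RT1}, and our local charts are the usual mirror charts of the theory of colourings, see \cite{KS}.

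The simplification comes from the choice of gluing maps. We pair the green facets by an involution $a$ and the red facets by $-a$. A symmetry that exchanges green and red then respects these gluings as soon as it \emph{anticommutes} with $a$. So the boundary can be closed up by global linear symmetries, and nothing has to be known about its shape. This replaces three steps of \cite{S}: the case-by-case analysis of the cusp sections, the identification of the boundary components with a chain link complement, and the computation of their isometry group from the Epstein--Penner decomposition. The only results we quote are the volume statements of \cite{RT1} recalled above.

\section{The ideal 24-cell and its gluings}

Regard the open ball of radius $\sqrt2$ in $\mathbb{R}^4$ as the Klein model of $\mathbb{H}^4$. The regular ideal $24$-cell $\C$ is the part of this ball where
$$|x_i|\le 1\quad(i=1,\dots,4),\qquad |x_1|+|x_2|+|x_3|+|x_4|\le 2 .$$
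Its ideal vertices are the $24$ points $\pm e_i\pm e_j$ with $i<j$; they do not belong to $\C$. The eight facets $x_i=\pm1$ are called \emph{blue}. A facet $\pm x_1\pm x_2\pm x_3\pm x_4=2$ is \emph{green} if the number of minus signs is even, and \emph{red} if it is odd. Every ideal vertex is a vertex of two facets of each colour.

Each facet has equation $u\cdot x=1$ for a unit vector $u$, and its Lorentzian unit normal is $(\sqrt2\,u,1)$. The product of two such normals is $2u\cdot u'-1$. For distinct facets, $u\cdot u'$ is $0$ or $-1$ if the colours agree, and $\pm\frac12$ otherwise. Hence \emph{facets of the same colour are disjoint, and facets that meet are orthogonal}.

\subsection{A rule for pairing the facets}

Let $X$ be a disjoint union of $n$ copies of $\C$. Write $G$ and $R$ for the unions of its green and of its red facets, and $B_i$ for the union of its blue facets $x_i=\pm1$.

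A \emph{symmetry} of $X$ is a bijection that sends each copy onto a copy by a signed permutation matrix. Call it \emph{even} if all these matrices have an even number of entries $-1$, and \emph{odd} if they all have an odd number. Even symmetries preserve $G$ and $R$, and odd ones exchange them. The even symmetry $-1$, given by $x\mapsto-x$ on each copy, commutes with all symmetries.

Given symmetries $a,p,q$, let $M(a,p,q)$ be the quotient of $X$ by
$$x\sim ax\ \text{ on }G,\qquad x\sim -ax\ \text{ on }R,\qquad x\sim px\ \text{ on }B_1,\qquad x\sim qx\ \text{ on }B_3 .$$

\begin{prop}\label{rule}
Suppose that
\begin{enumerate}
\item[(i)] $a$ is an even involution preserving each $B_i$, and neither $a$ nor $-a$ fixes a point of $G\cup R$;
\item[(ii)] $p(B_1)=B_2$ and $q(B_3)=B_4$;
\item[(iii)] each $f\in\{p,q\}$ is either even with $fa=af$, or odd with $fa=-af$.
\end{enumerate}
Then $M(a,p,q)$ is a complete hyperbolic $4$-manifold without boundary, of volume $nv_m$. Its cusps correspond bijectively to the classes of ideal vertices of $X$ under the equivalence relation generated by
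$$v\sim av\ \text{ and }\ v\sim -v\ \text{ for all }v,\qquad v\sim pv\ \text{ if }v_1\ne0,\qquad v\sim qv\ \text{ if }v_3\neq0 .$$
\end{prop}

\begin{proof}
\emph{Green and red facets.} Let $Y$ be the quotient of $X$ by the first two identifications. The group $K=\{\pm1,\pm a\}$ preserves $G$, $R$ and each $B_i$, and by (i) it acts freely on $G\cup R$. Let $K(x)$ be $\{1\}$, $\{1,a\}$, $\{1,-a\}$ or $K$, according as $x$ lies in neither of $G$ and $R$, in $G$ only, in $R$ only, or in both. The class of $x$ in $Y$ consists of the distinct points $kx$ with $k\in K(x)$.

Fix $x$, and let $U$ be the intersection of its copy of $\C$ with an open ball centred at $x$. Take the ball so small that $U$ meets only the facets through $x$ and the sets $kU$, $k\in K(x)$, are disjoint. Define $\rho\colon K(x)\to\mathrm{Isom}(\mathbb{H}^4)$ by sending $a$ to the reflection in the green facet through $x$, and $-a$ to the reflection in the red one, whenever these facets exist. This is a homomorphism because the facets are orthogonal.

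For $u,u'\in U$, we have $\rho(k)u=\rho(k')u'$ exactly when $u=u'$ and $k^{-1}k'\in K(u)$, that is, exactly when $ku$ and $k'u'$ are identified in $Y$. So $ku\mapsto\rho(k)u$ is a chart around the class of $x$. Its image is the union of the mirror images of $U$. This is a half-ball bounded by a blue hyperplane if $x$ lies on a blue facet, and a ball otherwise. Thus $Y$ is a hyperbolic manifold with totally geodesic boundary, and $\partial Y$ is the disjoint union of the images $Y_1,\dots,Y_4$ of $B_1,\dots,B_4$.

\emph{Blue facets.} Let $f\in\{p,q\}$. By (iii), either $f$ preserves $G$ and $R$ and commutes with $\pm a$, or it exchanges $G$ with $R$ and conjugates $\pm a$ to $\mp a$. In both cases $fK(x)f^{-1}=K(fx)$, so $f$ induces an isometry of $Y$. By (ii), $M=M(a,p,q)$ is obtained by gluing $Y_1$ to $Y_2$ and $Y_3$ to $Y_4$ isometrically. Hence $M$ is a hyperbolic manifold without boundary, and its volume is that of $X$.

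\emph{Cusps.} We use the standard horoball argument of \cite{T}. Take small disjoint horoballs at the ideal vertices, all at the same distance from the centre of $\C$. Each cuts out a piece $Q\times[0,\infty)$ with metric $e^{-2s}g_Q+ds^2$, where $Q$ is a Euclidean cube. Symmetries permute these pieces and preserve $s$. Every vertex lies on green and red facets, so the pieces are glued together according to the relation in the statement. Therefore $M$ is the union of a compact set and of one cusp $N\times[0,\infty)$ for each class of vertices, where $N$ is closed, connected and flat. In particular $M$ is complete.
\end{proof}

To count cusps we label each pair of opposite vertices, writing
$$[ij]^+=\{e_i+e_j,\,-e_i-e_j\},\qquad [ij]^-=\{e_i-e_j,\,e_j-e_i\}\qquad(i<j).$$

\section{Two cusps and minimal volume}\label{two}

Take $X=\C$ and
\begin{align*}
a(x)&=(x_1,-x_2,x_3,-x_4),\\
p(x)&=(-x_4,x_1,x_2,x_3),\\
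q(x)&=(x_4,x_1,x_2,-x_3).
\end{align*}
Theorem \ref{thm1} follows from the next proposition.

\begin{prop}\label{first}
The space $M(a,p,q)$ is a connected, complete, non-orientable hyperbolic $4$-manifold of volume $v_m$ with two cusps.
\end{prop}

\begin{proof}
A fixed point of $a$ or $-a$ has two zero coordinates. If it also satisfied $\sum|x_i|=2$, it would be an ideal vertex, which is not a point of $\C$. This gives (i), and (ii) is clear. Both $p$ and $q$ are odd and exchange the two eigenspaces of $a$, which gives (iii). So Proposition \ref{rule} applies.

The quotient is connected because $\C$ is. In an oriented manifold, a map gluing two facets of the same polytope must reverse their boundary orientations. Since $\det p=1$, the map $p$ preserves them. So the quotient is non-orientable.

The identifications of vertices made by $p$ and $q$ are
\begin{align}
p&:\quad [12]^\pm\mapsto[23]^\pm,\qquad [13]^\pm\mapsto[24]^\pm,\qquad [14]^\pm\mapsto[12]^\mp,\label{p}\\
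q&:\quad [13]^\pm\mapsto[24]^\mp,\qquad [23]^\pm\mapsto[34]^\mp,\qquad [34]^\pm\mapsto[14]^\mp.\notag
\end{align}
They give
$$[12]^\pm\sim[23]^\pm\sim[34]^\mp\sim[14]^\pm\sim[12]^\mp
\qquad\text{and}\qquad
[13]^\pm\sim[24]^\pm\sim[13]^\mp .$$
Thus the labels $[ij]^\pm$ with $j-i$ odd are all equivalent, and so are those with $j-i$ even. The maps $a,p,q$ preserve the parity of $j-i$, so there are exactly two cusps.
\end{proof}

\section{One cusp and twice the minimal volume}\label{one}

Take $X=\C\times\{\pm1\}$. Keep the matrix $p$ of Section \ref{two}, and set
\begin{align*}
\hat a(x,t)&=(x,\,-t),\\
\hat p(x,t)&=(t\,p(x),\,t),\\
\hat q(x,t)&=((x_1,x_4,x_2,x_3),\,t).
\end{align*}
Theorem \ref{thm2} follows from the next proposition.

\begin{prop}
The space $M(\hat a,\hat p,\hat q)$ is a connected, complete, non-orientable hyperbolic $4$-manifold of volume $2v_m$ with one cusp.
\end{prop}

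\begin{proof}
The maps $\pm\hat a$ exchange the two copies, so (i) holds, and (ii) is clear. The symmetry $\hat q$ is even and commutes with $\hat a$. The symmetry $\hat p$ is odd, and
$$\hat p\hat a(x,t)=(-t\,p(x),\,-t)=-\hat a\hat p(x,t).$$
So Proposition \ref{rule} applies. The quotient is connected because $\hat a$ joins the two copies. It is non-orientable as in Proposition \ref{first}, because $\hat p$ acts on $\C\times\{1\}$ by $p$.

The four vertices $(\pm v,\pm1)$ are equivalent, and we give them the label of $v$. On labels, $\hat p$ acts as in \eqref{p}, while
$$\hat q:\quad [13]^\pm\mapsto[14]^\pm,\qquad [23]^\pm\mapsto[34]^\pm,\qquad [34]^\pm\mapsto[24]^\pm .$$
Therefore
$$[12]^\pm\sim[23]^\pm\sim[34]^\pm\sim[24]^\pm\sim[13]^\pm\sim[14]^\pm\sim[12]^\mp .$$
All twelve labels are equivalent, so there is exactly one cusp.
\end{proof}

\begin{oss}
The triple $(\hat a,\hat a\hat p,\hat a\hat q)$ also satisfies (i)--(iii), and it makes the same identifications of labels. Now every gluing map exchanges the two copies by a matrix of determinant $1$. Orienting the copies oppositely, we obtain an \emph{orientable} one-cusped manifold of volume $2v_m$. The existence of such manifolds was first proved in \cite{KS}.
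\end{oss}

\end{document}
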